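\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\gel}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rad}{\mathcal{R}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\avg}{\overline{\mu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}

\begin{document}

\title{\textbf{On amorphous solids and the ergodicity of infinite gases}}
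\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, in dimension three and higher, the Newtonian evolution of
infinitely many particles need not be ergodic when the Gibbs state is
unique. The examples are two models of a gel: small hard spheres with
permanent bonds, and thin hard rings. In both, the particles of the
infinite cluster are localized around random points which are constants
of the motion, and the density autocorrelation of every bounded region
fails to decay. This proves, for these systems, the localization that
the theory of vulcanization predicts for an amorphous solid. For the
spheres the result covers every activity above the percolation threshold.
\end{abstract}

\section{Historical introduction}

A flow $\{T^t\}$ preserving a probability measure $\mu$ is ergodic if
\begin{equation}\label{erg}
 \lim_{t\to\infty}\frac1t\int_0^t \mathrm{Cov}_\mu(F\circ T^s,F)\,ds=0
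\end{equation}
for every $F\in L^2(\mu)$. In statistical mechanics the natural place to
ask for (\ref{erg}) is the thermodynamic limit, where $\mu$ is a Gibbs
state of infinitely many particles and $T^t$ solves Newton's equations.
Such flows were constructed in the 1970's \cite{si2,la,mpp,al}. The
examples that could be analyzed then, such as the ideal gas \cite{vs},
the hard rods \cite{si1,agl} and the gas of independent particles among
periodic scatterers \cite{gl}, turned out to be ergodic, and much more.
The conserved quantities of the individual particles do no harm in these
systems, because they are carried off to infinity.

One obstruction to (\ref{erg}) is evident: $\mu$ may be a mixture of
several phases, for instance of the translates of a crystal. This leaves
the following question. \emph{Is the equilibrium dynamics of a
translation-invariant gas with short-range forces ergodic whenever its
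Gibbs state is unique?} As far as we know, the question has remained
open.

Polymer physics has long offered a candidate for a negative answer. Deam
and Edwards \cite{de} considered networks whose permanent cross-links are
distributed as in a snapshot of an equilibrium liquid. Goldbart and
Goldenfeld \cite{gg} argued that, with enough cross-links, such a network
is an \emph{amorphous solid}: a positive fraction of its particles stay
near fixed random positions, although there is no periodic order. Replica
field theory predicts that this happens as soon as the network percolates
\cite{gcz}, and that long-wavelength fluctuations destroy localization in
dimension two, but not in dimension three \cite{gmz}.

Saika-Voivod, Zaccarelli, Sciortino, Buldyrev and Tartaglia \cite{sz}
studied a Hamiltonian version of this picture. They added to a pair
potential a thin infinite barrier, which makes the bonds permanent
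without affecting the thermodynamics. In their simulations the density
correlations cease to decay when the bonds percolate; see also the review
\cite{za}. In de Gennes' \emph{Olympic gel} \cite{dg} the same role is
played by topology: the particles are rings, held together only by being
linked.

We know of no proof of localization for any of these systems. Dynamical
arrest with trivial thermodynamics has been established for kinetically
constrained lattice models \cite{tbf}, but there the arrested particles
cannot move at all, and the lattice provides a frame. In the opposite
direction, Osada \cite{os} proved that Brownian particles with a convex
hard core diffuse at every density, in dimension at least two.

\medskip

In this paper we prove localization, and the failure of (\ref{erg}), for
bonded spheres in every dimension $d\ge3$ and for rings in dimension
three. The first example is a nonnegative radial pair potential of finite
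range, at an activity for which the Mayer series converges. In a limiting
case its Gibbs state is exactly that of the ideal gas.

The permanence of the bonds is not enough for this. It keeps each
particle close to its neighbors, but it does not prevent large portions
of the network from wandering together, which is what is expected in the
plane. What we show is that the graph of the bonds remembers where its
vertices are.

Imagine replacing each bond with a linear spring of zero rest length, and
letting the infinite cluster relax while it is held at infinity. Every
particle comes to rest at the barycenter of its neighbors, a point that
we call its \emph{anchor}. The anchors depend on the abstract graph and
on the way it is held, that is, on infinite-volume averages of the
positions. The dynamics changes neither, so the anchors are constants of
the motion. It remains to see that a particle is typically close to its
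anchor.

The vector from a particle to its anchor is known in homogenization
theory as the \emph{corrector}. Moment bounds for it go back to Gloria
and Otto \cite{go}. They were obtained for a modified percolation model
by Lamacz, Neukamm and Otto \cite{lno}, and for Bernoulli clusters by
Dario \cite{da}. For the Poisson random geometric graph, which is the
limiting case of our first example, optimal estimates are due to
Armstrong and Venkatraman \cite{av}. These results do not cover
interacting particles or rings, so we give a complete proof of the bound
we need. It follows the scheme of \cite{go,lno}, which combines a
spectral gap, a Green function estimate and a Caccioppoli inequality in
probability. The idea that a hidden configuration which can be recovered
from the data forces long-range order is familiar from spin systems on
the Nishimori line \cite{ammss,gs}.

Our examples rely on hard constraints. We make no claim about ordinary
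hard spheres or smooth potentials.

The models are introduced in Section \ref{sec-mod}. The main theorem is
stated in Section \ref{sec-res} and proved in Section \ref{sec-pf}. The
Appendix contains the construction of the dynamics and other technical
results.

\section{Gibbs states and time evolution}\label{sec-mod}

\subsection{Two examples}

The position $q$ of a particle ranges in a space $\X$, endowed with a
measure $\lambda$, and has a \emph{center} $x(q)\in\R^d$. A pair of
positions may be \emph{forbidden}, and it may be \emph{bonded}, in which
case we write $q\sim q'$. There is a thickness parameter
$\eta\in[0,1/2]$.

\medskip\noindent
\emph{Bonded spheres.} Here $d\ge3$, $\X=\R^d$, $\lambda$ is the Lebesgue
measure and the particles have unit mass. The pair potential, as a
function of the Euclidean distance $\rho$, is
\begin{equation}\label{pot}
 \Phi(\rho)=\begin{cases}+\infty,&\text{if }\rho\le\eta\text{ or }
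 1\le\rho\le1+\eta;\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
A pair is forbidden if $\Phi=+\infty$, and bonded if $\rho<1$.

\medskip\noindent
\emph{Rings.} Here $d=3$, $\X=\R^3\times SO(3)$, and $\lambda$ is the
product of the Lebesgue measure and the normalized Haar measure. A
particle is a rigid body of unit mass, with a fixed positive definite
inertia tensor, which occupies the $\eta/2$-neighborhood of a circle of
diameter $1$ centered at its center of mass. A pair is forbidden if the
two circles are at distance at most $\eta$. It is bonded if they are
disjoint and have nonzero linking number.

\medskip

Let $K(q)$ be the set of positions forming a forbidden pair with $q$, and
$\nb(q)$ the set of positions bonded to $q$. Both examples have the
following properties.
\begin{itemize}
\item[\textbf{(A1)}] The two relations are symmetric and invariant under
rigid motions. Bonded centers are at distance less than $1$, and
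forbidden ones at distance less than $2$. The set $\nb(q)$ and its volume
$\nu>0$ do not depend on $\eta$.
\item[\textbf{(A2)}] $K(q)$ is compact and semialgebraic. Its volume
$b_\eta$ tends to $b_0=0$ as $\eta\to0$. For $\eta>0$ it contains a
neighborhood of $q$.
\item[\textbf{(A3)}] The bond relation is constant on each connected
component of the set of non-forbidden pairs.
\end{itemize}

From now on $|\cdot|$ is the maximum norm of $\R^d$, which we also use to
measure distances and diameters. We denote by $\La(y,R)$ the closed cube
$\{|x-y|\le R\}$, and also the set of positions with center in it. We
write $\La_R:=\La(0,R)$.

\subsection{Equilibrium}

A \emph{configuration} is a locally finite set $\om\subset\X$. It is
\emph{admissible} if it contains no forbidden pair. A probability $\P$ on
admissible configurations is a \emph{Gibbs measure} with activity $z>0$
if the following holds for every bounded Borel set $A\subset\X$. Given
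$\om\setminus A$, the law of $\om\cap A$ is that of a Poisson process of
intensity $z\lambda$ on $A$, conditioned on $\om$ being admissible. For
$\eta=0$, $\P$ is the Poisson process itself.

Let $r(w,\om):=z$ if $\om\cap K(w)=\emptyset$, and $r(w,\om):=0$
otherwise. A Gibbs measure satisfies the Georgii--Nguyen--Zessin identity
\cite{nz}: for $f\ge0$,
\begin{equation}\label{gnz}
 \E\sum_{q\in\om}f(q,\om)=\E\int r(w,\om)\,f(w,\om\cup\{w\})\,\lambda(dw).
\end{equation}
In particular its $n$-point correlation function is at most $z^n$, and
the moments of the number of particles in any set are bounded by those of
the Poisson process. We always assume that
\begin{equation}\label{small}
 z\,b_\eta\le1/4 .
\end{equation}
Set $D_wF(\om):=F(\om\cup\{w\})-F(\om)$.

\begin{lemma}\label{lem-gibbs}
There is a unique Gibbs measure $\P$. It is invariant under rigid
motions, has trivial tail, and is mixing under translations. For every
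$F\in L^2(\P)$,
\begin{equation}\label{poin}
 \mathrm{Var}\,F\le2\,\E\int r(w,\om)\,|D_wF|^2\,\lambda(dw).
\end{equation}
\end{lemma}

\proof Section \ref{app-gibbs} of the Appendix.

\medskip

A \emph{phase point} $X$ is a configuration with a velocity (linear and,
for rings, angular) attached to each particle. The \emph{Gibbs state}
$\mu$ is obtained from $\P$ by choosing independent Maxwellian velocities
at temperature $1$. It is mixing under translations too. We keep the
symbol $\E$ for its expectation.

\subsection{Dynamics}

The particles move freely until a pair reaches the boundary of the
forbidden set. There they collide elastically, that is, their joint
velocity is reflected specularly in the metric of the kinetic energy. For
$\eta=0$ the forbidden set acts as a two-sided mirror.

\begin{proposition}\label{prop-dyn}
For $\mu$-a.e.\ $X$, the evolutions in the cubes $\La_n$, with the
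exterior particles held fixed, converge as $n\to\infty$ to a solution
$T^tX$ of the infinite system. On bounded regions and bounded time
intervals they are eventually equal to it. The maps $T^t$ preserve $\mu$
and, modulo null sets, form a group which commutes with the translations.
\end{proposition}

\proof Section \ref{app-dyn} of the Appendix.

\medskip

We write $q(t)$ for the position at time $t$ of the particle that starts
at $q$. By \textbf{(A3)}, the graph of the bonds is the same at all
times, instants of collision aside. Its connected components are called
\emph{clusters}.

\subsection{Infinite-volume averages}

A \emph{particle observable} is a measurable function $f(q,X)$ of a phase
point and of one of its particles, which does not change when both are
translated. If $f$ is nonnegative or integrable, its \emph{average} is
\begin{equation}
 \avg(f):=\E\sum_{q:\ x(q)\in[0,1)^d}f(q,X).
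\end{equation}
By the spatial ergodic theorem, this is also the almost sure limit of
$(2n)^{-d}\sum_{q\in\La_n}f(q,X)$.

We use two forms of the mass transport principle. If $f(q,q',X)$ is
invariant under translations, and $y(q,X)-x(q)$ is a vector-valued
particle observable, then
\begin{gather}
 \avg\Big(\sum_{q'}f(q,q')\Big)=\avg\Big(\sum_{q'}f(q',q)\Big);\label{mt1}\\
 \E\sum_{q:\ y(q,X)\in[0,1)^d}f(q,X)=\avg(f).\label{mt2}
\end{gather}
In each case one splits the sum according to the unit cubes $a,a'$
containing the two points involved. The expected contribution depends
only on $a'-a$, so summing over $a'$ with $a=0$ is the same as summing
over $a$ with $a'=0$.

\begin{lemma}\label{lem-inv}
Let $f_t(q,X):=f(q(t),T^tX)$. Then $\avg(f_t)=\avg(f)$.
\end{lemma}

\proof Apply (\ref{mt2}) to $f_t$ with $y=x(q(t))$, and use the
invariance of $\mu$. \qed

\section{Localization in the gel}\label{sec-res}

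Let $z_c=z_c(d)$ be the critical intensity for percolation of the graph
in which two points of a Poisson process in $\R^d$ are joined when their
Euclidean distance is less than $1$. For $B\subset\R^d$, let $N_B$ be the
number of particles with center in $B$.

\begin{theorem}\label{thm}
Consider either the bonded spheres in dimension $d\ge3$, with any
$z>z_c$, or the rings, with any sufficiently large $z$. There exists
$\eta_0>0$ such that the following holds for every $\eta\in[0,\eta_0]$.
\begin{itemize}
\item[(a)] The Gibbs state is unique. Almost surely there is exactly one
infinite cluster $\gel$, and its density $\theta:=\avg(1_\gel)$ is
positive.
\item[(b)] There is an $\R^d$-valued particle observable $\chi$, defined
on $\gel$ and independent of the velocities, with
$\avg(|\chi|^p1_\gel)<\infty$ for all $p<\infty$, such that the anchor
$x+\chi$ is conserved. That is, for every $t$, almost surely,
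\[
 x(q(t))+\chi(q(t),T^tX)=x(q)+\chi(q,X)\qquad\forall q\in\gel .
\]
\item[(c)] The particles of $\gel$ are localized: for all $p<\infty$,
\[
 \sup_{t\in\R}\ \avg\big(|x(q(t))-x(q)|^p\,1_\gel\big)<\infty .
\]
\item[(d)] For every bounded Borel set $B\subset\R^d$ of positive volume,
\[
 \lim_{t\to\infty}\frac1t\int_0^t\mathrm{Cov}_\mu(N_B\circ T^s,N_B)\,ds>0 .
\]
In particular, $\{T^t\}$ is not ergodic.
\end{itemize}
\end{theorem}

\begin{remark}
The anchors form a translation-covariant factor of $\P$, so they are a
mixing point process, with no periodic order. The limit in \emph{(d)} is
the real-space version of the non-ergodicity parameter measured in
\cite{sz}. The potential simulated there has a thick core and an
attractive well, whereas (\ref{pot}) has a thin core and no well.
\end{remark}

\begin{remark}
For spheres with $\eta=0$, the measure $\mu$ is the equilibrium state of
the ideal gas, for which the free flow is a K-system \cite{vs}. Thus no
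property of the Gibbs state alone can guarantee ergodicity.
\end{remark}

\section{Proof of Theorem \ref{thm}}\label{sec-pf}

The argument has four stages.

\medskip\noindent
\emph{Stage 1:} We prove \emph{(a)} and two estimates for functions on
$\gel$.

\noindent
\emph{Stage 2:} We construct the anchors.

\noindent
\emph{Stage 3:} We show that they are conserved, proving \emph{(b)} and
\emph{(c)}.

\noindent
\emph{Stage 4:} We prove \emph{(d)}.

\medskip\noindent
\textbf{Notational convention.} \textit{The letter $C$ denotes constants
that may depend on the model, on $d$, on $z$ and on the order of a
moment, but not on $\eta\le\eta_0$ or on the parameters $\eps$, $n$, $k$
introduced below. The letter $c$ denotes exponents that depend only on
$d$. Both may change from line to line.}

\subsection{Stage 1: Geometry of the infinite cluster}

\begin{definition}\label{def-reg}
Let $\ell\ge10$. A configuration is \emph{$\ell$-regular at $y\in\R^d$}
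if:
\begin{itemize}
\item[(R1)] an infinite cluster meets $\La(y,\ell)$;
\item[(R2)] any two particles of $\La(y,3\ell)$ whose clusters have
diameter at least $\ell$ are joined by a path in $\La(y,4\ell)$;
\item[(R3)] $\La(y,5\ell)$ contains at most $\ell^{d+1}$ particles.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-reg}
For $z$ as in Theorem \ref{thm} there is $\eta_0>0$, satisfying
(\ref{small}), such that
$\P(\om\text{ is not $\ell$-regular at }y)\le C_j\,\ell^{-j}$ for every
$j$, uniformly in $y$ and $\eta\le\eta_0$.
\end{lemma}

\proof Section \ref{app-reg} of the Appendix.

\medskip

By the Borel--Cantelli lemma there is exactly one infinite cluster. By
(R1), its density is bounded below by some $\theta_0>0$ independent of
$\eta\le\eta_0$. Together with Lemma \ref{lem-gibbs}, this proves
\emph{(a)}. Note also that, if $\om$ is $\ell$-regular at $y$, every
finite cluster meeting $\La(y,3\ell)$ has diameter less than $\ell$.

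In the rest of this section $n$ ranges over $1,2,4,8,\ldots$ We fix a
number $\kappa=\kappa(d)\in(0,1)$, so small that $c\kappa\le1/24$ for the
finitely many exponents $c$ at which this is needed below. These
exponents do not depend on $\kappa$. Let $\rad$ be the least integer
$R\ge10$ such that, for every $n$, the configuration is
$Rn^\kappa$-regular at all points of $\Z^d\cap\La_n$. Set
\begin{equation}
 \ell_n:=\rad\,n^\kappa .
\end{equation}
By Lemma \ref{lem-reg} and a union bound, $\E\,\rad^j\le C$ for each $j$.
Since $\ell_n\ge10$, constants depending only on $d$ can be absorbed into
a factor $\ell_n^c$.

Fix $\eps\in(0,1]$. For $f:\om\to\R$ we put $m(q):=1+\deg q$ and
\begin{gather*}
 \Delta f(q):=\sum_{q'\sim q}\big(f(q')-f(q)\big),\\
 e_f(q):=\eps\,m(q)f(q)^2+\frac12\sum_{q'\sim q}\big(f(q')-f(q)\big)^2,
 \qquad \D(f):=\sum_{q\in\om}e_f(q).
\end{gather*}
The associated bilinear form is
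$\D(f,f')=\sum_{\rm bonds}\nabla f\,\nabla f'+\eps\sum m f f'$, where
$\nabla f$ is the increment of $f$ along a bond.

Let $y\in\Z^d\cap\La_n$ and $q,q'\in\gel\cap\La(y,3\ell_n)$. By (R2) and
(R3), they are joined by a path of at most $\ell_n^{d+1}$ particles in
$\La(y,4\ell_n)$. Hence
\begin{equation}\label{loc}
 |f(q)-f(q')|^2\le\ell_n^c\sum_{\gel\cap\La(y,4\ell_n)}e_f .
\end{equation}

The next lemma is the place where $d\ge3$ is used. Let $2^*:=2d/(d-2)$.

\begin{lemma}\label{lem-sob}
If $f:\om\to\R$ vanishes at infinity, then
\[
 \Big(\sum_{\gel\cap\La_n}|f|^{2^*}\Big)^{2/2^*}\le\ell_n^c\,\D(f).
\]
\end{lemma}

\proof For $y\in\Z^d$, let $\bar f(y)$ be the value of $f$ at a particle
of $\gel$ closest to $y$. If $y\in\La_n$, that particle lies in
$\La(y,\ell_n)$. Sum (\ref{loc}) over $y\in\Z^d\cap\La_n$. Each particle
is counted at most $\ell_n^c$ times, so
\begin{equation}\label{coarse}
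 \sum_{{y,y'\in\Z^d\cap\La_n}\atop{\rm neighbors}}|\bar f(y)-\bar f(y')|^2
 +\sum_{q\in\gel\cap\La_n}|f(q)-\bar f(y_q)|^2\le\ell_n^c\,\D(f),
\end{equation}
where $y_q$ is a lattice point closest to $x(q)$.

Let $\bar f_n$ be the mean of $\bar f$ over $\Z^d\cap\La_n$. The discrete
Sobolev--Poincar\'e inequality for cubes and (\ref{coarse}) give
\[
 \|\bar f-\bar f_n\|_{\ell^{2^*}(\Z^d\cap\La_n)}\le\ell_n^c\,\D(f)^{1/2}.
\]
Comparing two consecutive cubes, we get
$|\bar f_n-\bar f_{2n}|\le n^{1-d/2}\ell_{2n}^c\D(f)^{1/2}$. Now
$\bar f_n\to0$ and $c\kappa\le1/24$, while $d/2-1\ge1/2$. Summing over
the scales $n,2n,4n,\ldots$ yields
$n^{d/2-1}|\bar f_n|\le\ell_n^c\D(f)^{1/2}$. Therefore
$\|\bar f\|_{\ell^{2^*}(\Z^d\cap\La_n)}\le\ell_n^c\D(f)^{1/2}$. We return
to $f$ by means of (R3) and the second sum in (\ref{coarse}). \qed

We now consider the equation $(\eps m-\Delta)f=\varphi$, with $\varphi/m$
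bounded. It can be written as
\[
 f(q)=\frac{\varphi(q)+\sum_{q'\sim q}f(q')}{\deg q+\eps m(q)},
\]
and the right-hand side is a monotone contraction of $\ell^\infty$, of
ratio at most $(1+\eps)^{-1}$. So there is a unique bounded solution. It
satisfies $\|f\|_\infty\le\eps^{-1}\|\varphi/m\|_\infty$ and is
nonnegative if $\varphi$ is. If $\varphi$ has finite support, $f$ decays
exponentially in the graph distance from that support, hence also in
space. In view of (R3), this justifies all the summations by parts below.

Let $q_*$ be the particle of $\gel$ closest to the origin. It is almost
surely unique and lies in $\La_\rad$. Let $g$ be the bounded solution of
$(\eps m-\Delta)g=1_{\{q_*\}}$, which is supported on $\gel$. Set
$A_1:=\La_1$ and $A_n:=\La_n\setminus\La_{n/2}$ for $n\ge2$.

\begin{lemma}\label{lem-green}
The sum of $e_g$ over the particles within distance $5\ell_n$ of $A_n$ is
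at most $\ell_n^c\,n^{-1/3}$.
\end{lemma}

\proof We have $\D(g)=g(q_*)$. Lemma \ref{lem-sob}, at a scale between
$\rad$ and $2\rad$, gives $g(q_*)^2\le\rad^c\D(g)$. Thus
$\D(g)\le\rad^c$, which proves the claim when $n\le100\ell_n$.

Suppose $n>100\ell_n$. Let $\tau>0$ be the maximum of $g$ outside
$\La_{n/4}$, and let $g_\tau:=\min(g,\tau)$. Then
\[
 \D(g_\tau)\le\D(g,g_\tau)=g_\tau(q_*)\le\tau .
\]
Every component of $\{g\ge\tau\}$ is finite and contains a local maximum
of $g$. At such a point $(\eps m-\Delta)g>0$, so the point is $q_*$.
Hence $\{g\ge\tau\}$ contains a path from $q_*$ to the exterior of
$\La_{n/4}$, and $g_\tau=\tau$ on at least $n/5$ particles of
$\gel\cap\La_n$. Since $2/2^*\ge1/3$, Lemma \ref{lem-sob} gives
$\tau^2(n/5)^{1/3}\le\ell_n^c\tau$, that is, $\tau\le\ell_n^cn^{-1/3}$.
Finally, $e_g=e_{g_\tau}$ on the particles in the statement. \qed

\subsection{Stage 2: Construction of the anchors}

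Let $\xi(q)$ be the first coordinate of $x(q)$. Define $u=u_\eps$ as the
bounded solution of $(\eps m-\Delta)u=\Delta\xi$. Equivalently,
\begin{equation}\label{cor}
 \eps\,m\,u=\Delta h,\qquad h:=\xi+u .
\end{equation}
By uniqueness, $u$ is a particle observable, and $|u|\le1/\eps$.

\begin{proposition}\label{prop-mom}
For every $p<\infty$, $\avg(|u_\eps|^p1_\gel)\le C$, uniformly in
$\eps\in(0,1]$ and $\eta\le\eta_0$.
\end{proposition}

\proof In this proof all averages are restricted to $\gel$. It suffices
to consider integers $p\ge24d$. Put $s_j:=2p+j/3$, for $j=1,\ldots,4$,
and
\[
 M:=\avg(|u|^{s_1})^{1/s_1},\qquad
 E:=\avg\big((1+e_u)^{s_4/2}\big)^{1/s_4}.
\]
Both are finite. We shall prove that
\begin{equation}\label{boot}
 E\le C\big(1+M^{p/(p+1)}\big),\qquad M\le C\,E .
\end{equation}
Since $p/(p+1)<1$, these imply $M\le C$.

\medskip\noindent
\emph{The first inequality.} Along a bond $q\sim q'$ we have
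$\nabla(u^{2p+1})=S\,\nabla u$, where
$S:=\sum_{j=0}^{2p}u(q)^ju(q')^{2p-j}$. This form is positive definite,
so it is comparable to $u(q)^{2p}+u(q')^{2p}$. Multiply (\ref{cor}) by
$u^{2p+1}$, average, and use (\ref{mt1}):
\[
 \eps\,\avg(mu^{2p+2})+\frac12\,\avg\Big(\sum_{q'\sim q}S\,|\nabla u|^2\Big)
 =-\frac12\,\avg\Big(\sum_{q'\sim q}S\,\nabla u\,\nabla\xi\Big).
\]
We have $|\nabla u\,\nabla\xi|\le(|\nabla u|^2+1)/2$ and
$|\nabla u|^{2p}\le CS$. Hence
\[
 \avg\Big(\eps\,mu^{2p+2}+\sum_{q'\sim q}|\nabla u|^{2p+2}\Big)
 \le C\,\avg(mu^{2p}),
\]
and so $\avg(m^{-p}e_u^{p+1})\le C\,\avg(mu^{2p})$. All the moments of
$m$ are bounded. Since $s_4<2p+2$ and $s_1>2p$, H\"older's inequality on
both sides gives the first inequality in (\ref{boot}).

\medskip\noindent
\emph{The effect of one more particle.} Let $F:=u(q_*)$. The rotation by
$\pi$ in the plane of the first two coordinates preserves $\P$ and
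changes the sign of $F$. Thus $\E F=0$. Define
\[
 Y_n(\om):=\sup_{q\in\gel}\ \frac{(1+e_u(q))^{1/2}}{1+|x(q)|/n}.
\]
Bounding the supremum of the $s_4$-th powers by their sum, we obtain
\begin{equation}\label{Y}
 \|Y_n\|_{s_4}\le C\,n^{d/s_4}E .
\end{equation}

Let $w\in A_n$ and $\om':=\om\cup\{w\}$, and mark with a prime the
objects relative to $\om'$. Write $\ell:=\ell_n(\om)$, and let
$y\in\Z^d\cap\La_n$ be a lattice point closest to $x(w)$. We claim that
\begin{equation}\label{sens}
 |D_wF|^2\le\ell^c\,\gamma(w)\,Y_n(\om')^2,\qquad
 \gamma(w):=1_{\{n\le6\ell\}}+\sum_{\gel\cap\La(y,4\ell)}e_g .
\end{equation}
If $w$ has no neighbor in $\gel$, then $D_wF=0$. Otherwise let
$q_1\in\gel$ be such a neighbor. We have $\gel'=\gel\cup Z$, where $Z$
consists of $w$ and of the finite clusters of $\om$ bonded to $w$. These
have diameter less than $\ell$, so $Z\subset\La(y,2\ell)$.

Subtracting the equations for $u'$ and $u$, we find that
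$(\eps m-\Delta)(u'-u)=\varphi$ on $\gel$, with
\[
 \varphi(q):=1_{\{q\sim w\}}\big(h'(w)-h'(q)-\eps u'(q)\big).
\]
Therefore
\begin{equation}\label{rep}
 u'(q_*)-u(q_*)=\sum_{q\in\gel}\big(g(q)-g(q_1)\big)\varphi(q)
 +g(q_1)\sum_{q\in\gel}\varphi(q).
\end{equation}
Summing the equation for $u'$ over $Z$ gives
\[
 \sum_{q\in\gel}\varphi(q)=-\eps\sum_{q\in Z}m'(q)u'(q)
 -\eps\sum_{q\in\gel,\ q\sim w}u'(q).
\]
By (R3) and the definition of $Y_n$, it follows that
\[
 |\varphi(q)|^2\le\ell^c\,Y_n(\om')^2,\qquad
 \Big|\sum_{q\in\gel}\varphi(q)\Big|^2\le\eps\,\ell^c\,Y_n(\om')^2 .
\]
Moreover $\eps g(q_1)^2\le\gamma(w)$, and (\ref{loc}) gives
$|g(q)-g(q_1)|^2\le\ell^c\gamma(w)$ for $q\in\gel$, $q\sim w$. So the
square of (\ref{rep}) obeys the bound in (\ref{sens}).

It remains to estimate $u'(q_*')-u'(q_*)$ when $q_*'\ne q_*$. In that
case $q_*'\in Z\cap\La_\rad$, so $w$ and $q_1$ lie in $\La_{3\ell}$ and
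$n\le6\ell$. By $\ell$-regularity at the origin, $q_*'$ and $q_*$ are
joined in $\om'$, through $w$ and $q_1$, by a path in $\La_{4\ell}$.
Hence $|u'(q_*')-u'(q_*)|^2\le\ell^cY_n(\om')^2$. This proves
(\ref{sens}).

By Lemma \ref{lem-green},
\begin{equation}\label{gam}
 \sup_{A_n}\gamma+\int_{A_n}\gamma\,d\lambda\le\ell_n^c\,n^{-1/3}.
\end{equation}

\medskip\noindent
\emph{The second inequality.} Write $s:=s_2$ and
\[
 I:=\sum_{j\in\{2,s\}}\Big\|\Big(\int r\,|D_wF|^j\,d\lambda\Big)^{1/j}\Big\|_s .
\]
We apply (\ref{poin}) to $|F|^{s/2}$. Since
$\big|D_w|F|^{s/2}\big|^2\le C(|F|^{s-2}|D_wF|^2+|D_wF|^s)$, we get
\[
 \|F\|_s^s\le\|F\|_{s/2}^s+C\|F\|_s^{s-2}I^2+CI^s .
\]
By interpolation, $\|F\|_{s/2}\le\frac12\|F\|_s+C\|F\|_2$. Also
$\|F\|_2\le CI$, by (\ref{poin}) and $\E F=0$. As $F$ is bounded, we
conclude that $\|F\|_s\le CI$.

To estimate $I$, set
\[
 W_n:=\Big(\int_{A_n}r(w,\om)\,Y_n(\om\cup\{w\})^{s_3}\,\lambda(dw)\Big)^{1/s_3}.
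\]
By (\ref{gnz}), $\E W_n^{s_3}=\E(N_{A_n}Y_n^{s_3})$. H\"older's
inequality and (\ref{Y}) then give
\[
 \|W_n\|_{s_3}\le Cn^{d/s_3+d/s_4}E\le Cn^{1/24}E .
\]
From (\ref{gam}), $\int_{A_n}\gamma^a\,d\lambda\le(\ell_n^cn^{-1/3})^a$
for every $a\ge1$. Use this with $a=js_3/(2s_3-2j)$, together with
(\ref{sens}) and H\"older's inequality in $w$. For $j\in\{2,s\}$ we
obtain
\[
 \Big(\int_{A_n}r\,|D_wF|^j\,d\lambda\Big)^{1/j}\le C\,\ell_n^c\,n^{-1/6}\,W_n .
\]
Since $s<s_3$ and $\rad$ has all moments,
\[
 \|F\|_{s_2}\le CI\le C\sum_nn^{c\kappa-1/6+1/24}\,E\le C\,E .
\]
Finally, (\ref{loc}) gives $|u(q)|\le|F|+\rad^cY_1$ for
$q\in\gel\cap\La_1$. Thus
\[
 M^{s_1}\le\E\big(N_{\La_1}(|F|+\rad^cY_1)^{s_1}\big)\le C\,E^{s_1},
\]
by H\"older's inequality and (\ref{Y}). This completes (\ref{boot}). \qed

The averages $\avg(\,\cdot\,1_\gel)$ are integrals with respect to a
finite measure, the Palm measure restricted to $\gel$. Let $\chi^1$ be a
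weak limit of $u_\eps$ in the corresponding $L^2$ space, along a sequence
$\eps\to0$. It inherits the bounds of Proposition \ref{prop-mom}.

Let $\varphi$ be a bounded particle observable, supported on $\gel$ and
independent of the velocities. By (\ref{cor}) and (\ref{mt1}),
\[
 \eps\,\avg(mu_\eps\varphi)=\avg(\varphi\,\Delta\xi)+\avg(u_\eps\,\Delta\varphi).
\]
Since $|\Delta\varphi|\le2\|\varphi\|_\infty m$, we can pass to the limit
and use (\ref{mt1}) again, obtaining
$\avg(\varphi\,\Delta(\xi+\chi^1))=0$. Doing the same for each
coordinate, we have constructed $\chi$, with all moments bounded, such
that almost surely
\begin{equation}\label{harm}
 \Delta(x+\chi)=0\quad\text{on }\gel .
\end{equation}

\subsection{Stage 3: Conservation of the anchors}

Fix $t$. For $q\in\gel$, let $f(q,X)$ be one of the coordinates of
\[
 x(q(t))+\chi_t(q)-x(q)-\chi(q)=\int_0^tv_s(q)\,ds+\chi_t(q)-\chi(q),
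\]
where $v$ is the velocity of the center and the subscripts are as in
Lemma \ref{lem-inv}. Set $f:=0$ off $\gel$. This is a particle
observable. Membership in $\gel$ is conserved, so Lemma \ref{lem-inv}
shows that all the moments of $f$ are finite, and that
\begin{equation}\label{mean}
 \avg(f)=0 .
\end{equation}
Indeed the two terms with $\chi$ cancel, and $\avg(v1_\gel)=0$ because
the velocities are centered and independent of the positions.

Equation (\ref{harm}) holds almost surely at time $0$ and at time $t$,
and the graph is the same at both times. Hence $\Delta f=0$. Since
$\avg(mf^2)<\infty$, we may use (\ref{mt1}) to get
\[
 0=\avg(f\,\Delta f)=-\frac12\,\avg\Big(\sum_{q'\sim q}|f(q')-f(q)|^2\Big).
\]
So $f$ is constant on $\gel$. Its value is a translation-invariant
function of $X$, hence almost surely a constant, and this constant is
zero by (\ref{mean}). This proves \emph{(b)}.

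It follows that $x(q(t))-x(q)=\chi(q)-\chi_t(q)$ on $\gel$. By Lemma
\ref{lem-inv}, the average in \emph{(c)} is at most
$2^p\,\avg(|\chi|^p1_\gel)$, for $p\ge1$. This proves \emph{(c)}.

\subsection{Stage 4: The density does not relax}

The number of anchors in a cube is already a constant of the motion. To
see the effect on the density itself, we look at the particles of very
large degree. They carry a dense clump with them, and we show that they
are typically no farther from their anchors than the others. Let $G_k$ be
the set of particles of $\gel$ with degree $k$, and put
\[
 \theta_k:=\avg(1_{G_k}),\qquad \pi_k:=(z\nu)^k/k! .
\]

\begin{lemma}\label{lem-clump}
There is a constant $C_1$ with the following property. For every $k\ge1$
there is $\eta_1(k)\in(0,\eta_0]$ such that, for $\eta\le\eta_1(k)$, one
has $\theta_k>0$ and $\avg(|\chi|1_{G_k})\le C_1\theta_k$.
\end{lemma}

\proof By (\ref{gnz}), both averages can be computed by adding to $\om$ a
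particle $q_0$ centered at the origin, with weight $r(q_0,\om)\le z$. The
estimates below do not depend on its orientation. Write
\[
 \nb:=\nb(q_0),\qquad\zeta:=\om\cap\nb,\qquad\om_0:=\om\setminus\nb,\qquad
 \om_1:=\om\cup\{q_0\}.
\]
Given $\om_0$, the law of $\zeta$ on $k$-point sets is $z^k\lambda^k/k!$,
restricted to admissible configurations and divided by a partition
function which lies in $[1,e^{z\nu}]$. In particular, $\zeta=\emptyset$
with conditional probability at least $e^{-z\nu}$. So the law of $\om_0$
is bounded by $e^{z\nu}\P$, and the results of Stages 1 and 2 apply to
it. We use the subscripts $0$ and $1$ for objects relative to $\om_0$ and
$\om_1$.

Let $U\subset\nb$ be the set of positions bonded to some particle of
$\gel_0$. Then $q_0\in\gel_1$ if and only if $\zeta$ meets $U$.

\medskip\noindent
\emph{Lower bound on $\theta_k$.} By (\ref{gnz}),
$\theta_0\le\theta\le z\,\P(\zeta\cap U\ne\emptyset)\le z^2\,\E\lambda(U)$.
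Let $w_1,\ldots,w_k$ be uniform in $\nb$, independent of one another and
of $\om_0$. The probability that $\om_0\cup\{q_0,w_1,\ldots,w_k\}$ is not
admissible is at most $Ck^2b_\eta$. Requiring also that $w_1\in U$, we
find
\begin{equation}\label{low}
 \theta_k\ge z\,e^{-z\nu}\pi_k\Big(\frac{\theta_0}{z^2\nu}-Ck^2b_\eta\Big)
 \ge\frac{\pi_k}{C},
\end{equation}
provided that $\eta$ is small enough, depending on $k$.

\medskip\noindent
\emph{Upper bound.} Let $S:=\om_1\cap\La_2$. Call \emph{new} the bonds of
$\om_1$ which are not in $\om_0$. They all have both ends in $S$. Define
$\psi$ on $\om_1$ and $\phi$ on $\om_0$ by
\[
 \psi:=\begin{cases}h_1&\text{on }S,\\u_1-u_0&\text{off }S,\end{cases}
 \qquad\qquad\phi:=h_0\,1_S .
\]
On $\om_0$ we have $\psi-\phi=u_1-u_0=h_1-h_0$. This function is bounded,
and $\eps m_0-\Delta_0$ annihilates it off $S$. Hence $\psi$ decays
exponentially.

Test (\ref{cor}) against $\psi$, on $\om_1$ and on $\om_0$, and subtract.
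Setting $m_0:=0$ on $\om_1\setminus\om_0$, we get
\[
 \D_0(\psi-\phi,\psi)+\sum_{\rm new}|\nabla h_1|^2
 +\eps\sum_S(m_1-m_0)\,u_1h_1=0 .
\]
On $S$ we have $u_1h_1\ge-\xi^2/4\ge-1$ and $0\le m_1-m_0\le\#S$.
Therefore
\begin{equation}\label{en}
 \frac12\D_0(\psi)+\sum_{\rm new}|\nabla h_1|^2
 \le\frac12\D_0(\phi)+\eps\,(\#S)^2 .
\end{equation}
On a finite cluster of $\om_0$ that meets $S$, the maximum principle for
(\ref{cor}) bounds $|h_0|$ by the maximum of $|\xi|$, which is at most
$\rad_0+2$. So
\[
 \D_0(\phi)^{1/2}\le\rad_0^c\Big(1+\sum_{\gel_0\cap\La_2}|u_0|\Big).
\]

If $q_0\in\gel_1$, two new bonds join it to a particle
$q\in\gel_0\cap S$. Lemma \ref{lem-sob} gives
$h_1(q)^2=\psi(q)^2\le\rad_0^c\D_0(\psi)$. Suppose that $\#\zeta=k$, so
that $\#S\le k+\rad_0^c$. Since $u_1(q_0)=h_1(q_0)$, (\ref{en}) yields
\[
 |u_1(q_0)|\le\rad_0^c\Big(1+\sqrt\eps\,k+\sum_{\gel_0\cap\La_2}|u_0|\Big).
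\]
The right-hand side depends on $\om_0$ alone, and its expectation is at
most $C(1+\sqrt\eps\,k)$ by Proposition \ref{prop-mom}. Given $\om_0$,
the probability that $\#\zeta=k$ is at most $\pi_k$. Thus
$\avg(|u_\eps|1_{G_k})\le C\pi_k(1+\sqrt\eps\,k)$. Passing to the weak
limit in each coordinate, we get $\avg(|\chi|1_{G_k})\le C\pi_k$.
Together with (\ref{low}), this proves the lemma. \qed

Let $B_0:=\La_{2C_1+2}$ and fix an integer $k>2z\,\mathrm{vol}(B_0)$. We
now replace $\eta_0$ with $\eta_1(k)$. Let $H$ be the number of particles
of $G_k$ whose anchor lies in $[0,1)^d$. By \emph{(b)}, $H$ is measurable
with respect to the $\sigma$-algebra $\mathcal I$ of $T^t$-invariant
sets.

By (\ref{mt2}), $\E H=\theta_k$. By (\ref{mt2}), Lemma \ref{lem-clump}
and Markov's inequality, the particles counted by $H$ which have
$|\chi|\le2C_1$ contribute at least $\theta_k/2$ to this expectation.
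When such a particle is present, its $k$ neighbors are in $B_0$. Hence
\[
 \E(H\,N_{B_0})\ge\frac{k\,\theta_k}{2}>z\,\mathrm{vol}(B_0)\,\theta_k
 \ge\E H\ \E N_{B_0}.
\]
This shows that $\E(N_{B_0}\,|\,\mathcal I)$ is not constant.

To pass to other sets, let $N_\varphi:=\sum_q\varphi(x(q))$, for
$\varphi$ bounded and compactly supported, and
$\Pi\varphi:=\E(N_\varphi|\mathcal I)-\E N_\varphi$. By (\ref{poin}),
$\|\Pi\varphi\|_2^2\le2z\|\varphi\|_2^2$. So $\Pi$ extends to a bounded
operator on $L^2(\R^d)$. Its kernel is translation invariant, because
$T^t$ commutes with the translations.

Let $B$ be as in \emph{(d)}. The Fourier transform of $1_B$ is analytic
and not identically zero, so it vanishes only on a null set. By Wiener's
theorem the translates of $1_B$ span a dense subspace of $L^2(\R^d)$.
Since $\Pi1_{B_0}\ne0$, it follows that $\Pi1_B\ne0$. By von Neumann's
ergodic theorem, the limit in \emph{(d)} is $\|\Pi1_B\|_2^2$, which is
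positive. The proof of Theorem \ref{thm} is complete. \qed

\appendix

\section{Appendix}

The three arguments below adapt standard methods to our two models.

\subsection{Proof of Lemma \ref{lem-gibbs}}\label{app-gibbs}

For $\eta=0$, (\ref{poin}) follows from the Poincar\'e inequality for the
Poisson process \cite[Thm.~18.7]{lp}, and the rest is clear. Let
$\eta>0$. Existence is standard, and uniqueness follows from the
Kirkwood--Salsburg equations \cite[\S4.2]{ru}. Indeed, by (\ref{gnz}) and
inclusion--exclusion, the correlation functions satisfy
\[
 \rho_{n+1}(w,\mathbf q)=r(w,\mathbf q)\sum_{j\ge0}\frac{(-1)^j}{j!}
 \int_{K(w)^j}\rho_{n+j}(\mathbf q,\mathbf w)\,d\lambda^j(\mathbf w).
\]
In the norm $\sup_n(2z)^{-n}\|\rho_n\|_\infty$ this is a contraction, of
ratio $e^{2zb_\eta}/2<1$. Uniqueness implies invariance and tail
triviality, hence mixing.

For (\ref{poin}) we use the Bochner-type argument of \cite{kl,bcdp}. Fix
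a cube and an exterior configuration. Until the last paragraph,
expectations refer to the conditional law in the cube and integrals
extend over the cube. The number of particles is bounded, by
\textbf{(A2)}. Therefore
\[
 \mathcal LF(\om):=\int r(w,\om)D_wF(\om)\,\lambda(dw)
 -\sum_{q\in\om}D_qF(\om\setminus\{q\})
\]
defines a bounded operator. By (\ref{gnz}) it is self-adjoint, with
\[
 -\E(F'\mathcal LF)=\mathcal Q(F,F'):=\E\int r\,D_wF\,D_wF'\,d\lambda .
\]
If $r(w,\om)>0$, a direct computation gives
\[
 D_w\mathcal LF=\mathcal L^wD_wF-D_wF
 -\int_{K(w)}r(w',\om)\,D_{w'}F\,\lambda(dw').
\]
Here $\mathcal L^w$ is the analogous operator with $w$ added to the fixed
particles. It is nonpositive for the measure weighted by $r(w,\cdot)$.
Using $|D_wF\,D_{w'}F|\le(|D_wF|^2+|D_{w'}F|^2)/2$, we obtain
\[
 \E(\mathcal LF)^2=-\mathcal Q(F,\mathcal LF)\ge(1-zb_\eta)\,\mathcal Q(F,F).
\]
So the spectrum of $-\mathcal L$ lies in $\{0\}\cup[3/4,\infty)$. If
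$\mathcal Q(F,F)=0$, then $F=F(\emptyset)$ almost surely. Hence the
conditional variance of $F$ is at most $\frac43\mathcal Q(F,F)$.

Now average over the exterior configuration and let the cube increase to
$\R^d$. By tail triviality the conditional expectation of $F$ tends to
$\E F$ in $L^2$, and (\ref{poin}) follows. \qed

\subsection{Proof of Proposition \ref{prop-dyn}}\label{app-dyn}

We follow the method of cluster dynamics \cite{si2,al}. Here $n$ is any
large integer, and the constants may depend on $\eta$. Speeds, and
displacements in $\X$, are measured in the metric of the kinetic energy.

For a cube $V$, let $T_V^t$ be the following evolution. The particles
with center outside $V$ are held fixed and keep their velocities as
labels. The others move, their centers being reflected at $\partial V$.
Given the fixed particles and the number $N$ of moving ones, this is the
billiard flow in a bounded semialgebraic domain of $\X^N$. By the general
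theory of billiards \cite[Ch.~6]{cfs}, almost every orbit is defined for
all times. It has finitely many collisions in bounded intervals, all
transversal and at regular points of the boundary. The flow preserves the
energy and the Liouville measure. By the Gibbs property, $T_V^t$
preserves $\mu$.

Call two particles \emph{close} if they can be brought into contact by
displacing each by at most $n^{-1/8}$. The positions close to $q$ lie
within $Cn^{-1/8}$ of $\partial K(q)$. This is a compact semialgebraic
set of positive codimension, so those positions have volume at most
$Cn^{-1/8}$ \cite{yc}.

Let $J:=8d+25$. Call a phase point \emph{tame} if, in $\La_{3n}$, all
speeds are at most $n^{1/16}$ and the graph of close pairs has no
connected set of $J$ particles. Summing over spanning trees and using the
bound on the correlation functions, we find
\begin{equation}\label{tame}
 \mu(\text{not tame})\le Cn^{-3}+Cn^{d}n^{-(J-1)/8}\le Cn^{-3}.
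\end{equation}

Let $\La_n\subset V\subset\La_{2n}$ and start $T_V^t$ from a tame phase
point. We claim that, for $|t|\le\delta:=n^{-1/4}$, only pairs that were
initially close can collide. Indeed, up to the first collision of another
pair, each component of the graph of close pairs conserves its energy. So
the speeds stay below $\sqrt J\,n^{1/16}\le n^{1/8}$, and the
displacements below $n^{-1/8}$. The colliding pair was therefore close.

Thus the components, which have bounded diameter, evolve independently
for a time $\delta$. Suppose that two tame phase points agree in $\La_R$,
with $R\le n$, and that we evolve them in two cubes $V,V'$ as above. Then
they agree in $\La_{R-C}$ for $|t|\le\delta$.

Fix $t_0$, and let $X,X'$ be random phase points, each with law $\mu$.
Iterate the last statement $O(n^{1/4})$ times, using (\ref{tame}) and the
invariance of $\mu$ at each step. Outside an event of probability
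$O(n^{-2})$ we obtain:
\begin{equation}\label{cone}
 X=X'\text{ in }\La_n\ \Longrightarrow\
 T_V^tX=T_{V'}^tX'\text{ in }\La_{n/2}\quad\forall\,|t|\le t_0,
\end{equation}
and no particle moves by more than $t_0n^{1/8}$.

Take $X'=X$, $V=\La_n$, $V'=\La_{n+1}$. By the Borel--Cantelli lemma the
evolutions stabilize to a limit $T^tX$. This solves the equations of
motion, has law $\mu$, and agrees with $T_{\La_n}^tX$ in $\La_{n/2}$ for
all large $n$. Taking for $V'$ a translate of $\La_{3n/2}$ shows that
$T^t$ commutes with the translations. Finally, apply (\ref{cone}) to
$T^sX$ and $T^s_{\La_{2n}}X$, with $V=\La_n$ and $V'=\La_{2n}$. This
gives $T^tT^s=T^{t+s}$ almost surely. \qed

\subsection{Proof of Lemma \ref{lem-reg}}\label{app-reg}

Condition (R3) fails with probability smaller than any power of $\ell$,
by comparison with the Poisson process. For (R1) and (R2) we use a block
argument, and we may assume that $\ell$ is large.

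Let $L\ge4$ be an integer. For $a\in\Z^d$, let $Q_a:=La+[0,L)^d$, and let
$Q_a^{(j)}$ be the union of the blocks $Q_{a'}$ with $|a'-a|\le j$. A
particle is \emph{long} if its cluster contains a particle at distance at
least $L$ from it. The block $Q_a$ is \emph{good} if every block of
$Q_a^{(1)}$ contains a long particle, and all the long particles of
$Q_a^{(1)}$ are joined by paths in $Q_a^{(3)}$. Otherwise it is
\emph{bad}. This depends only on the configuration in $Q_a^{(3)}$.

\medskip\noindent
\emph{Bad blocks are rare.} Let $\beta=\beta(d)>0$ be small. We first
show that, for $\eta=0$, a block is bad with probability at most $\beta$.

For the spheres we take $L$ large. A block meets the infinite cluster
with probability tending to $1$. Also, for $z>z_c$, the probability that
the graph restricted to a cube of side $7L$ has two components of
diameter at least $L$ tends to $0$; see \cite{pp} and
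\cite[Prop.~10.13]{pe}.

For the rings we take $L=4$ and $z$ large. The positions with center in
the closure of $Q_a^{(1)}$ form a compact connected set. Every circle is
linked with some other circle, and linking is an open condition. So this
set is covered by finitely many relatively open sets $U_i$, for each of
which there is a nonempty open set $U_i'$ whose elements are all linked
with all those of $U_i$. With probability tending to $1$ as $z\to\infty$,
there is a particle in every $U_i'$, in every nonempty $U_i\cap U_j$, and
in every unit lattice cube of $Q_a^{(1)}$. By connectedness, all the
particles of $Q_a^{(1)}$ are then joined in $Q_a^{(3)}$, and the block is
good.

Now let $\eta>0$, and condition on the configuration outside the
$3$-neighborhood of $Q_a^{(3)}$. The law inside is that of a Poisson
process on a set of positions containing $Q_a^{(3)}$, conditioned to have
no forbidden pair. The latter event has probability at least
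$1-z^2(7L+6)^db_\eta$, which exceeds $1/2$ if $\eta_0$ is small. So the
conditional probability that $Q_a$ is bad is at most $2\beta$. Selecting
a residue class modulo $8$, we see that $k$ given blocks are all bad with
probability at most $(2\beta)^{k/8^d}$.

Say that $a,a'$ are \emph{$*$-adjacent} if $|a-a'|=1$, while
\emph{adjacent} refers to nearest neighbors. The number of $*$-connected
sets of $k$ blocks containing a given block is at most exponential in
$k$. Hence, for $\beta$ small enough,
\begin{equation}\label{pei}
 \P(\text{a given block is in a $*$-connected set of $k$ bad blocks})\le2^{-k}.
\end{equation}

For a finite $A\subset\Z^d$, let $\bar A$ be the complement of the
infinite connected component of $\Z^d\setminus A$. We use two facts
\cite{ti}. If $A$ is connected, the sites outside $\bar A$ adjacent to
$A$ form a $*$-connected set. If $A$ is $*$-connected, the sites outside
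$\bar A$ which are $*$-adjacent to $A$ form a connected set $\partial A$.
Note that a $*$-path can leave $\bar A$ only by stepping into
$\partial A$. Note also that the long particles in a connected set of
good blocks are all joined, by paths that stay within distance $3L$ of
these blocks.

\medskip\noindent
\emph{Proof of (R1).} Let $A$ consist of the blocks meeting
$\La(y,\ell/2)$, together with the connected components of good blocks
that contain or are adjacent to one of them. If $A$ is infinite, (R1)
holds. Otherwise $A$ is surrounded by a $*$-connected set of $k\ge\ell/L$
bad blocks, within $k$ blocks of $y$. By (\ref{pei}), this has
probability at most $\sum_{k\ge\ell/L}(2k+1)^d2^{-k}$.

\medskip\noindent
\emph{Proof of (R2).} By (\ref{pei}), outside an event of probability
$C\ell^d2^{-\sqrt\ell}$, every $*$-component of bad blocks that meets
$\La(y,3\ell)$ has at most $\sqrt\ell$ elements. Assume this. Let $q,q'$
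be as in (R2), and let $\Gamma,\Gamma'$ be their components in the graph
restricted to $\La(y,4\ell)$. Both have diameter at least $\ell/2$, so
all their particles are long.

Let $A$ be one of the bad components above, and suppose that $\Gamma$ has
a particle in a block of $\bar A$. Being too large to stay in $\bar A$,
$\Gamma$ has a particle in a block of $\partial A$. The blocks of
$\partial A$ are good and connected. So $\Gamma$ contains all their long
particles. The same is true of $\Gamma'$.

Take a path of adjacent blocks meeting $\La(y,3\ell)$, from the block of
$q$ to that of $q'$. Let $Q$ be the last block of the path that contains
a particle of $\Gamma$. If $Q$ is good, then $\Gamma$ meets all the
blocks adjacent to $Q$. So $Q$ is the end of the path, and $q'\in\Gamma$.
If $Q$ belongs to a bad component $A$, then $\Gamma$ meets all the blocks
of $\partial A$. So the path cannot leave $\bar A$ after $Q$, and the
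block of $q'$ is in $\bar A$. Then $\Gamma$ and $\Gamma'$ both contain
the long particles in the blocks of $\partial A$. In either case
$\Gamma=\Gamma'$. \qed

\end{document}
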